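\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Optimal H\"older exponents for obstacle problems]{Optimal H\"older exponents for obstacle problems to porous medium type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"older estimates with optimal exponents in space and time for signed weak solutions to obstacle problems of porous medium type. For small exponents, and up to the obstacle-free exponent for non-negative solutions to the model problem, the solution inherits the spatial exponent of the obstacle without any quantitative assumption in time.
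\end{abstract}
\maketitle

\section{Introduction}
Fix an open set $\Omega\subset\R^n$, a time $T\in(0,\infty)$ and an exponent $q\in(0,\infty)$. In $\Omega_T:=\Omega\times(0,T)$ we study the obstacle problem for
\begin{equation}\label{pde}
\partial_t b(u)-\Div\A(x,t,u,\nabla u)=0,\qquad b(u):=|u|^{q-1}u .
\end{equation}
Here $\A$ is a Carath\'eodory vector field such that
\begin{equation}\label{structure}
\A(x,t,u,\xi)\cdot\xi\ge\lambda|\xi|^2,\qquad |\A(x,t,u,\xi)|^2\le\Lambda\,\A(x,t,u,\xi)\cdot\xi
\end{equation}
with constants $0<\lambda\le\Lambda$. The usual conditions $\A\cdot\xi\ge C_o|\xi|^2$, $|\A|\le C_1|\xi|$ give \eqref{structure} with $\lambda=C_o$ and $\Lambda=C_1^2/C_o$. We borrow the form \eqref{structure} from homogenization theory \cite{MT}, because it is stable under weak limits. The choice $\lambda=\Lambda=1$ forces $\A=\xi$. This is the porous medium equation for $q<1$ and the fast diffusion equation for $q>1$, and we call it the model equation.

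Given a continuous obstacle $\psi$, a solution is a function $u\ge\psi$ that satisfies the variational inequality in Definition~\ref{def}; see \cite{AL,BLS} for existence. Moring and Sch\"atzler \cite{MS} proved that locally bounded solutions are locally H\"older continuous if $\psi\in C^{\beta,\beta/2}$. Here $f\in C^{\beta,\sigma}$ means $|f(x,t)-f(y,s)|\le c(|x-y|^\beta+|t-s|^\sigma)$. Their proof gives $u\in C^{\gamma,\gamma/2}_\loc$ with a small exponent $\gamma\le\beta/2$. We ask for the true exponents.

The obstacle-free equation sets a natural limit. Write $Q_r:=B_r(0)\times(-r^2,0]$. For fixed $n,\lambda,\Lambda$, let $\alpha(q)$ be the supremum of those $\alpha\in(0,1)$ for which
\begin{equation}\label{free}
|v(x,t)-v(y,t)|\le c|x-y|^\alpha\quad\text{for }(x,t),(y,t)\in Q_{1/2}
\end{equation}
holds, with one constant $c$, for all continuous weak solutions $|v|\le1$ to all equations \eqref{pde}--\eqref{structure} in $Q_1$. Since \eqref{pde} behaves like a linear equation away from $u=0$, we set
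$$
\alpha_*:=\min\{\alpha(q),\alpha(1)\}.
$$
This number is positive \cite{Liao,Moser}, and it equals $\alpha(q)$ for the model equation. We define $\alpha_+$ like $\alpha(q)$, but using only non-negative solutions to the model equation. Finally, let
$$
\beta_q:=\frac{\beta}{2+\beta(q-1)_+}.
$$
Our main results read as follows. In the first two, $q\in(0,\infty)$ is arbitrary and $u$ is a locally bounded local weak solution to the obstacle problem for \eqref{pde}--\eqref{structure}.

\begin{theorem}\label{T1}
If $\psi\in C^{\beta,\sigma}_\loc(\Omega_T)$ with $0<\beta<\alpha_*$ and $0<\sigma\le1$, then $u\in C^{\beta',\sigma'}_\loc(\Omega_T)$, where
$$
\beta'=\min\Big\{\beta,\frac{2\sigma}{1+\sigma(1-q)_+}\Big\},\qquad\sigma'=\min\{\sigma,\beta_q\}.
$$
\end{theorem}

The second theorem removes the H\"older condition in time, and with it the loss in $\beta'$.

\begin{theorem}\label{T2}
There is $\beta_o=\beta_o(n,q,\lambda,\Lambda)\in(0,1)$ with the following property. Let $\psi$ be continuous, and $\beta$-H\"older continuous in $x$ locally uniformly in $\Omega_T$. Assume that
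\begin{itemize}
\item[(i)] $0<\beta\le\beta_o$, or
\item[(ii)] $\A=\xi$, $u\ge0$ and $0<\beta<\alpha_+$.
\end{itemize}
Then $u$ is continuous, and locally in $\Omega_T$ we have
\begin{equation}\label{space}
|u(x,t)-u(y,t)|\le c|x-y|^\beta
\end{equation}
and, for $s<t$,
\begin{equation}\label{time}
-c(t-s)^{\beta_q}\le u(x,t)-u(x,s)\le c(t-s)^{\beta_q}+\max_{s\le\tau\le t}\big(\psi(x,\tau)-\psi(x,s)\big).
\end{equation}
The constant $c$ does not depend on the modulus of continuity of $\psi$ in time.
\end{theorem}

For $1\le q<\frac n{(n-2)_+}$ we have $\alpha_+=1$ (see Appendix~\ref{app}), so that (ii) covers every $\beta\in(0,1)$. The third theorem shows what cannot be improved.

\begin{theorem}\label{T3}
Let $n\ge2$ and $\beta\in(0,1)$.
\begin{itemize}
\item[(a)] For all $q>0$ and $\lambda<\Lambda$ there are a vector field satisfying \eqref{structure}, a time-independent obstacle $\psi\in C^\beta$ and a bounded solution that is not locally H\"older continuous in $x$ with any exponent above $\beta$, nor in $t$ with any exponent above $\beta_q$.
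\item[(b)] For every $\alpha\in(\beta,1)$ there is a uniformly parabolic equation $\partial_tv=\Div(a(x,t)\nabla v)$ whose solutions $|v|\le1$ in $Q_1$ all satisfy \eqref{free}, while \eqref{space} fails in $Q_{1/2}$ for a bounded solution to an obstacle problem with a continuous obstacle that depends only on $t$.
\end{itemize}
\end{theorem}

The solution $u=\psi=(t-\frac T2)_+^\sigma$ and part (a) show that $\sigma'$ is optimal under \eqref{structure}. The threshold $\alpha_*$ is optimal in the sense explained in Appendix~\ref{app}. For the obstacles $\psi\in C^{\beta,\beta/2}$ of \cite{MS}, with $\beta<\alpha_*$, we obtain the following picture.
\begin{itemize}
\item If $q\ge1$, then $u\in C_\loc^{\beta,\beta/(2+\beta(q-1))}$, and both exponents are optimal. Thus the class $C^{\beta,\beta/2}$ is in general not preserved when $q>1$.
\item If $q<1$, the exponent $\beta/2$ in time is preserved. Under (i) or (ii) there is no loss at all: $u\in C_\loc^{\beta,\beta/2}$.
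\end{itemize}

Without an obstacle, H\"older continuity goes back to DiBenedetto and Friedman \cite{DF}. Signed solutions are treated in \cite{Liao}, and the doubly nonlinear theory was recently completed in \cite{CHKL}. Obstacle problems with non-negative solutions were studied in \cite{BLSh} in the degenerate and in \cite{CS} in the singular case. The signed case is the subject of \cite{MS}, and continuity up to the boundary that of \cite{MS2}. These papers do not identify the exponents. The closest sharp result known to us is due to Kuusi, Mingione and Nystr\"om \cite{KMN}. They show for evolutionary $p$-Laplace type operators that solutions are as regular as the obstacle in an intrinsic space-time geometry, and Theorem~\ref{T1} is a counterpart of this. A threshold like $\alpha_*$ appears in \cite{AMU} for the porous medium equation with a source. Obstacles that are irregular in time were considered in \cite{LP}, where notions of solution are compared, but we know of no earlier estimate like Theorem~\ref{T2} for \eqref{pde}. For the heat equation, spatial regularity can be obtained by comparing $u$ with $u(\cdot+h,\cdot)+c|h|^\beta$. In our setting neither translations nor added constants preserve the equation.

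The proofs rest on a De Giorgi type lemma. In Section~\ref{s.alt} we combine it with the alternatives of \cite{DF,MS} to get a qualitative oscillation estimate. The key observation for Theorem~\ref{T2} comes in Section~\ref{s.prop}. A supersolution cannot decrease quickly, so an obstacle with small spatial oscillation cannot have been much above the present values of $u$ in the recent past. On the other hand, if the obstacle has lifted $u$ quickly, then it has made $u$ almost constant in space. The optimal decay rates are obtained in Section~\ref{s.red}, by compactness in the spirit of \cite{KMN,AMU} and by a perturbed form of Caffarelli's two-phase monotonicity formula \cite{CK,CSa}. The iterations are carried out in Section~\ref{s.final}, and Section~\ref{s.ex} contains the examples.

Some cases remain open. If $\beta_o<\beta<\alpha_*$, $\beta'<\beta$ and (ii) fails, we do not know whether $\beta'$ can be replaced by $\beta$. By Theorem~\ref{T3}(b), the regularity of the obstacle-free solutions to the given equation does not suffice for \eqref{space}. We also do not treat $\beta=\alpha_*$, and we do not claim that $\beta_q$ is optimal for the model equation.

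\section{Definitions and auxiliary results}
Let $\psi\in C^0(\Omega_T)$. We denote by $K_\psi$ the set of all $v\in C^0((0,T);L^{q+1}_\loc(\Omega))\cap L^2_\loc(0,T;H^1_\loc(\Omega))$ with $v\ge\psi$ a.e., and by $K'_\psi$ the set of $v\in K_\psi$ with $\partial_tv\in L_\loc^{q+1}(\Omega_T)$. The notion of solution is that of \cite{MS}.

\begin{definition}\label{def}
A function $u\in K_\psi$ is a local weak solution to the obstacle problem if, with $F:=\A(x,t,u,\nabla u)$,
\begin{equation}\label{VI}
\iint_{\Omega_T}\Big[\partial_t\varphi\Big(\tfrac q{q+1}|u|^{q+1}-b(u)v\Big)-\varphi\, b(u)\partial_tv+F\cdot\nabla\big(\varphi(v-u)\big)\Big]\dz\ge0
\end{equation}
for all $v\in K_\psi'$ and all $0\le\varphi\in C_0^\infty(\Omega_T)$.
\end{definition}

We refer to $n,q,\lambda,\Lambda$ as the data and write $s_\pm=\max\{\pm s,0\}$. Until continuity is proved, suprema and infima are essential ones. In Sections~\ref{s.en}--\ref{s.final}, $u$ is a locally bounded local weak solution. Its flux satisfies
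\begin{equation}\label{flux}
\lambda|\nabla u|^2\le F\cdot\nabla u,\qquad|F|^2\le\Lambda F\cdot\nabla u .
\end{equation}
Conversely, \eqref{flux} implies $F=a\nabla u$ for a measurable matrix $a(x,t)$ such that $\xi\mapsto a\xi$ satisfies \eqref{structure}. Indeed, put $a=\lambda I$ where $\nabla u=0$. Elsewhere write $F=s\nabla u+F^\perp$ with $F^\perp\cdot\nabla u=0$, and take
$$
a=sI+|\nabla u|^{-2}\big(F^\perp\otimes\nabla u-\nabla u\otimes F^\perp\big).
$$

We use three known results. The first is from linear theory \cite{Moser,Tr}.

\begin{lemma}\label{linear}
Consider $\partial_tv=\Div(a\nabla v)$ in $Q_1$ with a bounded, measurable, uniformly elliptic matrix $a$. Non-negative subsolutions $v$ and non-negative supersolutions $V$ satisfy
$$
\sup_{Q_\rho}v^2\le\frac c{\rho^{n+2}}\iint_{Q_{2\rho}}v^2\dz,\qquad
\iint_{B_{1/2}\times(-\frac14,-2\tau)}V\dz\le c_\tau\inf_{B_{1/2}\times(-\tau,0)}V
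$$
for $0<\rho\le\frac12$ and $0<\tau<\frac18$. The constants depend only on $n$, the ellipticity bounds and, where indicated, $\tau$.
\end{lemma}

The second is the chain rule, cf.\ \cite[Lemma 1.5]{AL}.

\begin{lemma}\label{chain}
Let $B\colon\R\to\R$ be increasing and locally absolutely continuous, $l\in\R$ and $G'(s)=B'(s)(s-l)$. If $w$ is bounded, $\nabla w,F\in L^2$ and $\partial_tB(w)=\Div F$ in a cylinder, then $\iint G(w)\partial_t\varphi\dz=\iint F\cdot\nabla(\varphi(w-l))\dz$ for all test functions $\varphi$.
\end{lemma}

The third is the inequality of Beckner, Kenig and Pipher; see \cite{CK} and \cite[Chapter 12]{CSa}. It is usually stated for the first Dirichlet eigenvalues of two disjoint open sets. The version below follows by approximating $f_+-f_-$ in $H^1$ by smooth functions.

\begin{lemma}\label{BKP}
Let $\Gamma$ be the centered Gaussian density with covariance $\tau I$. If $f_\pm\in H^1(\R^n)\setminus\{0\}$ are non-negative, compactly supported and satisfy $f_+f_-=0$, then
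$$
\frac{\int|\nabla f_+|^2\Gamma\dx}{\int f_+^2\Gamma\dx}+\frac{\int|\nabla f_-|^2\Gamma\dx}{\int f_-^2\Gamma\dx}\ge\frac2\tau .
$$
\end{lemma}

\section{Energy estimates}\label{s.en}
The next lemma combines the energy estimates of \cite{MS} and the truncation lemma of \cite{MS2} into one inequality.

\begin{lemma}\label{l.energy}
Let $Q\Subset\Omega_T$ be a cylinder, let $h\colon\R\to\R$ be Lipschitz with $h\le0$ on $(-\infty,\sup_Q\psi]$, and let $G_h'=b'h$. Then
\begin{equation}\label{E}
\iint_Q\big[-G_h(u)\partial_t\varphi+F\cdot\nabla(\varphi\,h(u))\big]\dz\le0
\end{equation}
for all test functions $\varphi\ge0$ supported in the interior of $Q$.
\end{lemma}

\begin{proof}
We may assume $|h'|\le1$. Put $k=\sup_Q\psi$. Then $S(s):=s-h(s)$ is non-decreasing and $S(s)\ge\min\{s,k\}$. With $t_1$ the initial time of $Q$, let
$$
u_\eps(\cdot,t):=e^{\frac{t_1-t}\eps}k+\frac1\eps\int_{t_1}^te^{\frac{s-t}\eps}u(\cdot,s)\,\mathrm ds,
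$$
and define $\psi_\eps$ likewise. Choose a cut-off function $0\le\zeta\le1$ in $Q$ with $\zeta=1$ near $\spt\varphi$, and a smooth $\Psi\ge\psi$ on $\Omega_T$. We have $u_\eps\ge\psi_\eps$ and $\delta_\eps:=\sup_{\spt\zeta}|\psi-\psi_\eps|\to0$. Hence $v=\zeta(S(u_\eps)+\delta_\eps)+(1-\zeta)\Psi$ belongs to $K'_\psi$. Since $\partial_tu_\eps=(u-u_\eps)/\eps$ and $S'\ge0$,
$$
-\iint\varphi\,b(u)\partial_tv\dz\le-\iint\varphi\,b(u_\eps)\partial_tS(u_\eps)\dz=\iint P(u_\eps)\partial_t\varphi\dz,
$$
where $P'=bS'$. As $\eps\to0$, $S(u_\eps)\to S(u)$ in $L^2$, and the gradients converge weakly. Thus \eqref{VI} gives
$$
\iint\Big[\partial_t\varphi\Big(\tfrac q{q+1}|u|^{q+1}-b(u)S(u)+P(u)\Big)-F\cdot\nabla(\varphi\,h(u))\Big]\dz\ge0 .
$$
The function of $u$ that multiplies $\partial_t\varphi$ has derivative $b'h$.
\end{proof}

Given $(x_o,t_o)$, a level $k\in\R$ and $\omega,r>0$, consider
\begin{equation}\label{rescale}
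w(x,t):=\frac1\omega\Big[u\big(x_o+rx,\,t_o+(|k|+\omega)^{q-1}r^2t\big)-k\Big].
\end{equation}
We transform the obstacle in the same way, still calling it $\psi$, and multiply the flux by $r/\omega$. Then $w\ge\psi$, and $w$ satisfies \eqref{flux} and \eqref{E} with $b$ replaced by
$$
b_\kappa(s):=\frac{b(\kappa+s)-b(\kappa)}{(1+|\kappa|)^{q-1}},\qquad\kappa=\frac k\omega .
$$
We call such a $w$ a \emph{$\kappa$-solution}, on any cylinder that corresponds to a cylinder compactly contained in $\Omega_T$. With $b_{\pm\infty}(s):=qs$, the map $\kappa\mapsto b_\kappa$ is continuous on $[-\infty,\infty]$ for locally uniform convergence. Let $M\ge1$ and $\eta>0$. By distinguishing $|\kappa|\ge2M$ from $|\kappa|<2M$, we find, uniformly in $\kappa$,
\begin{align}
\tfrac1c(s-l)^{\max\{q,1\}}\le b_\kappa(s)-b_\kappa(l)&\le c(s-l)^{\min\{q,1\}}&&\text{if }-M\le l<s\le M,\label{b1}\\
\tfrac1{c_\eta}\le b_\kappa'(s)&\le c_\eta&&\text{if }|s|\le M,\ |s+\kappa|\ge\eta,\label{b2}
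\end{align}
with $c=c(q,M)$ and $c_\eta=c_\eta(q,M)$.

For truncations $(w-l)_+$ we call the level $l$ \emph{admissible} if $l\ge\sup\psi$ on the cylinder considered. For $(w-l)_-$ every level is admissible. Let $l$ be admissible and take $h=\pm\min\{1,(s-l)_\pm/\eps\}$ in \eqref{E}. Dropping the term with $h'\ge0$ and letting $\eps\to0$, we get
\begin{equation}\label{sub}
\partial_tv\le\pm\Div\big(F\chi_{\{v>0\}}\big)\quad\text{for }v=\big(b_\kappa(w)-b_\kappa(l)\big)_\pm .
\end{equation}
If $b_\kappa'$ lies between two positive constants on the range of values involved, then $\pm F\chi_{\{v>0\}}=a\nabla v/b'_\kappa(w)$. In that case $v$ is a subsolution to a linear uniformly parabolic equation.

We record the standard De Giorgi type lemma in a form that is uniform in $\kappa$.

\begin{lemma}\label{DG}
For $M\ge1$ and $\eta\in(0,1)$ there is $\nu\in(0,1)$, depending only on the data, $M$ and $\eta$, with the following property. Let $w$ be a $\kappa$-solution in $Q$, let $l\in[-M,M]$ be admissible, and let $(w-l)_\pm\le M$ in $Q$.
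\begin{itemize}
\item[(a)] If $Q=Q_\rho$ and $|\{(w-l)_\pm>0\}\cap Q|\le\nu|Q|$, then $(w-l)_\pm\le\eta$ in $Q_{\rho/2}$.
\item[(b)] If $Q=B_\rho\times[s,s']$ with $s'-s\le\nu\rho^2$ and $(w(\cdot,s)-l)_\pm=0$, then $(w-l)_\pm\le\eta$ in $B_{\rho/2}\times[s,s']$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the upper sign, the other being symmetric, and scale to $\rho=1$. Let $l_j=l+\eta(1-2^{-j})$ and $\rho_j=\frac12(1+2^{-j})$. Put $Q^j=Q_{\rho_j}$ in (a) and $Q^j=B_{\rho_j}\times[s,s']$ in (b), and let $E_j=Q^j\cap\{w>l_j\}$. Let $\zeta_j$ be a standard cut-off function between $Q^{j+1}$ and $Q^j$, independent of time in (b). We use \eqref{E} with $h=(\cdot-l_j)_+$, $G_h(l_j)=0$, and with $\zeta_j^2$ times a cut-off in time as test function. By \eqref{flux}, \eqref{b1} and Young's inequality,
$$
\sup_t\int\zeta_j^2G_h(w)\dx+\iint\big|\nabla\big(\zeta_j(w-l_j)_+\big)\big|^2\dz\le c\,4^j|E_j| .
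$$
On $E_{j+1}$, both $w-l_j$ and $G_h(w)$ are at least $c^{-j-1}$, by \eqref{b1}. Fix $p>2$ with $H_0^1(B_1)\subset L^p(B_1)$. Then the time slices of $E_{j+1}$ satisfy
$$
\sup_t|E_{j+1}(t)|+\int|E_{j+1}(t)|^{2/p}\,\mathrm dt\le c^{j+1}|E_j| ,
$$
so that $|E_{j+1}|\le c^{j+1}|E_j|^{2-2/p}$. By fast geometric convergence \cite[Chapter I]{DB}, $|E_j|\to0$ if $|E_0|$ is small enough. In both cases $|E_0|\le\nu|B_1|$.
\end{proof}

\section{The two alternatives}\label{s.alt}

\begin{lemma}\label{alt}
For $M\ge1$ and $\eta\in(0,1)$ there is $\rho\in(0,1)$, depending only on the data, $M$ and $\eta$, such that every $\kappa$-solution in $Q_1$ with $|w|\le M$ satisfies
$$
\sup_{Q_\rho}w\le\max\Big\{\inf_{Q_\rho}w,\ \sup_{Q_1}\psi\Big\}+\eta .
$$
In particular, $\osc_{Q_\rho}w\le\osc_{Q_1}\psi+\eta$.
\end{lemma}

\begin{proof}
Let $\nu$ be given by Lemma~\ref{DG} for $2M$ and $\eta/4$, and set $\delta=\sqrt\nu/4$. Let $\mu_j^+$ and $\mu_j^-$ be the supremum and the infimum of $w$ over $Q_{\delta^j}$. Suppose that the claim fails for $\rho=\delta^J$. Then $l:=\max\{\mu_J^-,\sup_{Q_1}\psi\}+\eta/2$ is admissible for both signs, and
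$$
\mu_j^-+\tfrac\eta2\le l\le\mu_j^+-\tfrac\eta2\quad\text{for }j\le J.
$$
We show that $\mu_j^+-\mu_j^-$ decreases in each step $j<J$ by a positive amount that depends only on the data, $M$ and $\eta$. This bounds $J$ and proves the lemma.

Rescale $Q_{\delta^j}$ to $Q_1$ and drop the index. One of $\mu^\pm$ has distance at least $\eta/2$ from $-\kappa$. Assume that this is $\mu^+$.

\emph{First alternative: $|\{w<l\}\cap Q_{1/2}|\le\nu|Q_{1/2}|$.} Lemma~\ref{DG}(a) gives $w\ge l-\eta/4\ge\mu^-+\eta/4$ in $Q_{1/4}\supset Q_\delta$.

\emph{Second alternative: the opposite inequality holds.} By \eqref{b2} and \eqref{sub},
$$
V:=b_\kappa(\mu^+)-b_\kappa\big(\max\{w,\mu^+-\tfrac\eta4\}\big)
$$
is a non-negative supersolution to a linear uniformly parabolic equation. Moreover, $V\ge1/c$ on $\{w<l\}$, and this set meets $B_{1/2}\times(-\frac14,-\frac\nu8)$ in measure at least $\frac\nu2|Q_{1/2}|$. Lemma~\ref{linear} with $\tau=\delta^2$ yields $V\ge1/c$, and hence $w\le\mu^+-1/c$, in $Q_\delta$.

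If it is $\mu^-$ that is away from $-\kappa$, we argue symmetrically with the set $\{w>l\}$ and with $V=b_\kappa(\min\{w,\mu^-+\frac\eta4\})-b_\kappa(\mu^-)$.
\end{proof}

Apply the lemma to \eqref{rescale} with $k=0$, $\omega=1$ and small $r$. It shows that the oscillation of $u$ on small cylinders tends to zero locally uniformly. From now on we work with the continuous representative of $u$.

\section{Propagation in time}\label{s.prop}
Lemma~\ref{DG}(b), applied with $M=1$, $\eta=\frac12$, $l=0$ to \eqref{rescale} with $\omega=d$, provides $\nu_1>0$ depending only on the data such that the following holds. If $k$ is admissible, $(u-k)_\pm\le d$ in $B_\rho(y)\times[s,s']\Subset\Omega_T$, and $(u-k)_\pm$ vanishes on $B_\rho(y)\times\{s\}$, then
\begin{equation}\label{half}
s'-s\le\nu_1(|k|+d)^{q-1}\rho^2\quad\Longrightarrow\quad(u-k)_\pm\le\tfrac d2\ \text{ on }\{y\}\times[s,s'].
\end{equation}
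Put $\nu_o:=\nu_1/32$. In what follows balls are centered at $x_o$. The next lemma assumes only a bound for the oscillation in space. The principle that such a bound controls the behavior in time is classical, cf.\ \cite{Gi}.

\begin{lemma}\label{prop}
Let $B_r\times[s,s']\Subset\Omega_T$, $k\in\R$, $\omega>0$ and $N\in\N$. Suppose that $\osc_{B_r}u(\cdot,t)\le\omega$ for all $t\in[s,s']$ and that
\begin{equation}\label{short}
s'-s\le\frac{\nu_or^2}{N^2}\min_{2^{-N}\omega\le d\le\omega}(|k|+d)^{q-1}.
\end{equation}
\begin{itemize}
\item[(a)] If $u(\cdot,s)\ge k$ in $B_r$, then $u\ge k-2^{-N}\omega$ in $B_{r/2}\times[s,s']$.
\item[(b)] If $u(\cdot,s)\le k$ in $B_r$ and $\psi\le k$ in $B_r\times[s,s']$, then $u\le k+2^{-N}\omega$ in $B_{r/2}\times[s,s']$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the lower sign for (a) and the upper sign for (b). Let $s''\in[s,s']$ be maximal such that $(u-k)_\pm\le\omega$ on $\{x_o\}\times[s,s'']$. Then $(u-k)_\pm\le2\omega$ in $B_r\times[s,s'']$. We apply \eqref{half} successively with $d=2\omega,\omega,\dots,2^{1-N}\omega$ and $\rho=r/(2N+2)$, reducing the radius of the ball by $\rho$ in each step. This gives $(u-k)_\pm\le2^{-N}\omega<\omega$ in $B_{r/2}\times[s,s'']$. By continuity, $s''=s'$.
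\end{proof}

For a vertex $z_o=(x_o,t_o)$ we define the intrinsic cylinders
$$
Q(r,\omega):=B_r\times\big(t_o-\theta(\omega)r^2,t_o\big],\qquad\theta(\omega):=\big(|u(z_o)|+\omega\big)^{q-1}.
$$
The rescaling \eqref{rescale} with $k=u(z_o)$ maps $Q(r,\omega)$ onto $Q_1$. Note that
\begin{equation}\label{incl}
Q(r,A\omega)\subset Q(A^{q/2}r,\omega)\quad\text{for }A\ge1 .
\end{equation}

\begin{lemma}\label{freeze}
For $N\in\N$ there is $\gamma_N\in(0,\frac12)$, depending only on the data and $N$, with the following property. Let $\eta=2^{-N}$ and $Q(r,\omega)\Subset\Omega_T$, and suppose that
\begin{equation}\label{slices}
\osc_{B_r}u(\cdot,t)\le\omega,\qquad\osc_{B_r}\psi(\cdot,t)\le\eta\omega\qquad\text{at all times $t$ of }Q(r,\omega).
\end{equation}
Then, with $m:=\inf_{B_{r/2}}u(\cdot,t_o)$,
\begin{equation}\label{upper}
u\le m+2\omega\quad\text{and}\quad\psi\le m+2\eta\omega\quad\text{in }Q(\gamma_Nr,\omega).
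\end{equation}
Moreover,
\begin{equation}\label{dich}
\osc_{B_{r/2}}u(\cdot,t_o)\le3\eta\omega\qquad\text{or}\qquad|u-u(z_o)|\le2\omega\ \text{ in }Q(\gamma_Nr,\omega).
\end{equation}
If $|u(z_o)|\ge2\omega$, one can take $\gamma_N=c_o/N$ with $c_o\in(0,\frac12)$ depending only on the data.
\end{lemma}

\begin{proof}
Let $|k-u(z_o)|\le\omega$ and $\eta\omega\le d\le\omega$. The quotient $(|k|+d)/(|u(z_o)|+\omega)$ lies in $[\frac\eta2,2]$, and even in $[\frac13,2]$ if $|u(z_o)|\ge2\omega$. Hence we can choose $\gamma_N$ as stated such that \eqref{short} holds for $s'=t_o$, all times $s$ of $Q(\gamma_Nr,\omega)$ and all $k\in[m,m+\omega]$.

For such $s$ we have $\inf_{B_r}u(\cdot,s)\le m+\eta\omega$. Otherwise Lemma~\ref{prop}(a), with $k$ slightly above $m+\eta\omega$, would contradict the definition of $m$. By \eqref{slices} and $\psi\le u$, the bounds \eqref{upper} follow on all of $B_r\times\{s\}$.

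If $u\ge m-\omega$ in $Q(\gamma_Nr,\omega)$, the second case of \eqref{dich} holds. If not, then $u(\cdot,s)\le m$ in $B_r$ for one of these times $s$. Lemma~\ref{prop}(b) with $k=m+2\eta\omega$ then gives the first case.
\end{proof}

\section{Reduction of oscillation}\label{s.red}
\subsection{Reduction of oscillation on time slices}

\begin{lemma}\label{slice}
For $N\in\N$ there is $\rho_N\in(0,\frac12)$, depending only on the data and $N$, such that the assumptions of Lemma~\ref{freeze} imply
$$
\osc_{B_{\rho_Nr}}u(\cdot,t_o)\le3\cdot2^{-N}\omega .
$$
\end{lemma}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{alt} for $M=2$ and $\eta=2^{-N}$, and put $\rho_N=\rho\gamma_N$. We may assume the second case of \eqref{dich}. Lemma~\ref{alt}, applied in $Q(\gamma_Nr,\omega)$, and \eqref{upper} give
$$
\sup_{Q(\rho_Nr,\omega)}u\le\max\Big\{\inf_{Q(\rho_Nr,\omega)}u,\ m+2\eta\omega\Big\}+\eta\omega\le\inf_{B_{\rho_Nr}}u(\cdot,t_o)+3\eta\omega .\qedhere
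$$
\end{proof}

\subsection{Reduction of oscillation for almost constant obstacles}

\begin{lemma}\label{compact}
Let $w_j$ be $\kappa_j$-solutions in $Q_1$ with the same data, fluxes $F_j$ and obstacles $\psi_j$. Assume that $|w_j|\le1$, $\eps_j:=\osc_{Q_1}\psi_j\to0$ and $\kappa_j\to\kappa\in[-\infty,\infty]$. Then, along a subsequence, $w_j\to w$ uniformly and $F_j\rightharpoonup F$ weakly in $L^2$ on $Q_{1/2}$. The limit satisfies $\partial_tb_\kappa(w)=\Div F$ and \eqref{flux}.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{alt} on the translates of $Q_{1/2}$ with vertex in $\overline{Q_{1/2}}$. As each $w_j$ is continuous and $\eps_j\to0$, the sequence is equicontinuous on $\overline{Q_{1/2}}$. Let $l_j=\max\{\sup_{Q_1}\psi_j,-1\}$. These levels are admissible and bounded, and $w_j\ge l_j-\eps_j$. By \eqref{E} with $h=s-l_j$, the functions $\nabla w_j$ and $F_j$ are bounded in $L^2(Q_{1/2})$. We pass to a subsequence with the stated convergences and with $l_j\to l$.

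The choice $h=-1$ gives $\partial_tb_\kappa(w)\ge\Div F$. For the converse let $\delta\in(0,1)$. From \eqref{E} with $h=-(s-l_j-\delta)_-$, for which $|h(w_j)|\le\delta+\eps_j$, we obtain
$$
\iint_{Q_{1/2}\cap\{w_j<l_j+\delta\}}|F_j|^2\dz\le c(\delta+\eps_j).
$$
Now take $h=\min\{1,(s-l_j)_+/\delta\}$ with $G_h(l_j)=b_{\kappa_j}(l_j)$. Then $\partial_tG_h(w_j)\le\Div(h(w_j)F_j)$. By \eqref{b1} and the last estimate,
$$
|G_h(w_j)-b_{\kappa_j}(w_j)|\le c(\delta+\eps_j)^{\min\{q,1\}},\qquad\|h(w_j)F_j-F_j\|^2_{L^2(Q_{1/2})}\le c(\delta+\eps_j).
$$
Letting $j\to\infty$ and then $\delta\to0$ yields $\partial_tb_\kappa(w)\le\Div F$.

Finally, use $h=s-l_j$ once more. We may take $G_h(s)=b_{\kappa_j}(s)(s-l_j)-\int_0^sb_{\kappa_j}$, which converges locally uniformly to a primitive $G$ of $b_\kappa'(s)(s-l)$. For test functions $\varphi\ge0$ in $Q_{1/2}$, \eqref{E} and Lemma~\ref{chain} give
$$
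\limsup_{j\to\infty}\iint\varphi F_j\cdot\nabla w_j\dz\le\iint\big[G(w)\partial_t\varphi-(w-l)F\cdot\nabla\varphi\big]\dz=\iint\varphi F\cdot\nabla w\dz .
$$
Now \eqref{flux} follows from the weak lower semicontinuity of $\iint\varphi|\nabla w_j|^2$ and $\iint\varphi|F_j|^2$.
\end{proof}

\begin{lemma}\label{step}
Let $0<\alpha<\alpha_*$, or let $\A=\xi$, $u\ge0$ and $0<\alpha<\alpha_+$. There are $\eps,\delta_o\in(0,1)$, depending only on the data and $\alpha$, with the following property. If $Q(r,\omega)\Subset\Omega_T$,
$$
\sup_{Q(r,\omega)}|u-u(z_o)|\le\omega\quad\text{and}\quad\osc_{Q(r,\omega)}\psi\le\eps\omega,
$$
then, for some $\delta\in[\delta_o,\frac1{16}]$, we have $|u-u(z_o)|\le\delta^\alpha\omega$ in $Q(\delta r,\delta^\alpha\omega)\subset Q(r,\omega)$.
\end{lemma}

\begin{proof}
Fix $D\ge1$ with $\nu_oD^2\ge14^{|q-1|}$, and let $w$ be given by \eqref{rescale} with $k=u(z_o)$. We claim that, for suitable $\eps$ and $\delta_o$, there is $\delta\in[\delta_o,\frac1{16D}]$ with
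\begin{equation}\label{flat}
\osc_{B_{D\delta}(0)}w(\cdot,t)\le\tfrac14\delta^\alpha\quad\text{for all }t\in[-\tfrac1{16},0].
\end{equation}
Otherwise there are counterexamples $w_j$ for $\eps=\delta_o=1/j$, and Lemma~\ref{compact} provides a limit $w$. If $\kappa$ is finite, then $\kappa+w$ solves an equation \eqref{pde}--\eqref{structure} after a linear change of time. If $\kappa=\pm\infty$, the same holds for $w$ with $q$ replaced by $1$. For non-negative solutions to the model problem we obtain in this way a non-negative solution to the model equation or a caloric function. In all cases, scaling and covering show that $w$ is H\"older continuous in $x$ on $\overline{Q_{1/4}}$, uniformly in $t$, with an exponent larger than $\alpha$. So $w$ satisfies \eqref{flat} with $\frac18$ in place of $\frac14$ for some small $\delta$. By uniform convergence, $w_j$ satisfies \eqref{flat} for large $j$, which is a contradiction.

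Decrease $\eps$ so that $\eps\le\delta_o^\alpha/4$, and put $\omega'=\delta^\alpha\omega/4$. Since $\theta(\delta^\alpha\omega)\delta^2\le\delta\theta(\omega)$, the asserted inclusion holds, and $\osc_{B_{D\delta r}}u(\cdot,t)\le\omega'$ at all times of $Q(\delta r,\delta^\alpha\omega)$. For $k_\pm=u(z_o)\pm3\omega'$ and $\omega'/2\le d\le\omega'$, the quotient $(|k_\pm|+d)/(|u(z_o)|+4\omega')$ lies in $[\frac1{14},1]$. By the choice of $D$, Lemma~\ref{prop} applies during these times on $B_{D\delta r}$, with $N=1$, $\omega'$ and $k_\pm$.

Let $(x,s)\in Q(\delta r,\delta^\alpha\omega)$. If $u(x,s)>u(z_o)+4\omega'$, then $u(\cdot,s)\ge k_+$ in $B_{D\delta r}$, and therefore $u(z_o)\ge k_+-\omega'/2$. If $u(x,s)<u(z_o)-4\omega'$, then $u(\cdot,s)\le k_-$ in $B_{D\delta r}$ and $\psi\le\psi(x,s)+\omega'\le k_-$ in $Q(r,\omega)$, and therefore $u(z_o)\le k_-+\omega'/2$. Both conclusions are false.
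\end{proof}

\subsection{Reduction of oscillation away from zero}
For the model equation and large $|\kappa|$, Lemma~\ref{alt} holds with an almost linear rate.

\begin{lemma}\label{twophase}
Let $\A=\xi$ and $\alpha\in(0,1)$. For every $\rho>0$ that is small enough in terms of $n,q,\alpha$, there is $\kappa_o=\kappa_o(n,q,\alpha,\rho)\ge3$ such that every $\kappa$-solution in $Q_1$ with $|w|\le2$ and $|\kappa|\ge\kappa_o$ satisfies
$$
\sup_{Q_\rho}w\le\max\Big\{\inf_{Q_\rho}w,\ \sup_{Q_1}\psi\Big\}+\rho^\alpha .
$$
\end{lemma}

\begin{proof}
Suppose not, and let $l$ be the maximum on the right plus $\rho^\alpha/2$. Put $v_\pm=(b_\kappa(w)-b_\kappa(l))_\pm$ and $a=1/b_\kappa'(w)$. Then $v_+v_-=0$, $v_\pm\le c$ and $\sup_{Q_\rho}v_\pm\ge\rho^\alpha/c$. Moreover, $\|a-\frac1q\|_\infty\to0$ as $|\kappa|\to\infty$. Inequality \eqref{E}, with $h=\pm(b_\kappa-b_\kappa(l))_\pm$ on $[-2,2]$, reads
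\begin{equation}\label{quad}
\iint\big[-\tfrac12v_\pm^2\partial_t\varphi+a\nabla v_\pm\cdot\nabla(\varphi v_\pm)\big]\dz\le0 .
\end{equation}
In particular, $\|\nabla v_\pm\|_{L^2(Q_{1/2})}\le c$.

Let $\Gamma(x,s)$ be the fundamental solution of $q\partial_s\Gamma=\Delta\Gamma$; it has covariance $\frac{2s}qI$. Fix $0\le\zeta\in C_0^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. For $\rho^2\le s\le s_1:=\rho^{1-\alpha}$ define the continuous, bounded functions
$$
I_\pm(s):=\int\zeta^2(x)\,v_\pm^2(x,\rho^2-s)\,\Gamma(x,s)\dx .
$$
An integration by parts shows that
$$
\int\big[2\nabla v\cdot\nabla(v\zeta^2\Gamma)+\zeta^2v^2\Delta\Gamma\big]\dx=2\int\big[|\nabla(\zeta v)|^2\Gamma-v^2|\nabla\zeta|^2\Gamma-v^2\zeta\nabla\zeta\cdot\nabla\Gamma\big]\dx .
$$
Thus, testing \eqref{quad} with $2\zeta^2\Gamma(x,\rho^2-t)$ times a function of time, we find
\begin{equation}\label{mono}
I_\pm'\ge\frac2q\int|\nabla(\zeta v_\pm)|^2\Gamma\dx-e
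\end{equation}
in the sense of measures. Here $e\ge0$ collects the terms with $\nabla\zeta$ and with $a-\frac1q$, so that
$$
\int_{\rho^2}^{s_1}e\,\mathrm ds\le c\exp\Big(-\frac1{cs_1}\Big)+c(\rho)\big\|a-\tfrac1q\big\|_\infty\le\rho^3
$$
if first $\rho$ is chosen small and then $\kappa_o$ large.

By \eqref{sub} and Lemma~\ref{linear}, $\rho^{2\alpha}\le c\max_{[\rho^2,5\rho^2]}I_\pm$. Then \eqref{mono} gives $I_\pm\ge\rho^{2\alpha}/c$ on $[5\rho^2,s_1]$. On this interval, \eqref{mono} and Lemma~\ref{BKP} imply
$$
\big(\log(I_+I_-)\big)'\ge\frac2s-c\rho^{-2\alpha}e .
$$
Integration yields $I_+(s_1)I_-(s_1)\ge c^{-1}\rho^{4\alpha}(s_1/\rho^2)^2=c^{-1}\rho^{2\alpha-2}$. Since $I_\pm\le c$, this is impossible for small $\rho$.
\end{proof}

\section{The final argument}\label{s.final}
By Appendix~\ref{app} we may assume that $Q_1$ is compactly contained in the domain, that $|u|\le1$ in $Q_1$, and that the H\"older constants of $\psi$ in $Q_1$ are at most $1$. We prove the estimates in $Q_{1/2}$, with constants that depend only on the data and the exponents.

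\subsection{Proof of Theorem~\ref{T1}}
Fix $z_o\in Q_{1/2}$, and take $\eps,\delta_o$ from Lemma~\ref{step} with $\alpha=\beta$. Let $r(\omega)>0$, $0<\omega\le2$, be radii such that
\begin{equation}\label{radii}
r(\delta^\beta\omega)\le\delta r(\omega)\ \text{ for }0<\delta<1,\qquad r(\omega)\le c_1\omega^{1/\beta},\qquad\theta(\omega)r(\omega)^2\le c_1\omega^{1/\sigma}.
\end{equation}
For small $c_1$, the cylinder $Q(r(\omega),\omega)$ is contained in $Q_1$, and $\psi$ oscillates by at most $\eps\omega$ on it. Starting from $\omega_0=2$, Lemma~\ref{step} therefore produces numbers $\omega_j$ with $\delta_o^\beta\le\omega_{j+1}/\omega_j\le16^{-\beta}$ and
\begin{equation}\label{decay}
|u-u(z_o)|\le\omega_j\quad\text{in }Q(r(\omega_j),\omega_j).
\end{equation}
We make two choices of radii, using the bounds
$$
\tfrac1c\,\omega^{(q-1)_+}\le\theta(\omega)\le c\,\omega^{-(1-q)_+},\qquad\theta(\delta^\beta\omega)\ge\delta^{\beta(q-1)_+}\theta(\omega).
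$$
First let $r(\omega)=c_2\omega^{1/\beta'}$ with small $c_2$. Then \eqref{radii} holds, because $\beta'\le\beta$ and $\frac2{\beta'}-(1-q)_+\ge\frac1\sigma$. So \eqref{decay} gives $|u(x,t_o)-u(z_o)|\le c|x-x_o|^{\beta'}$.

Next let $r(\omega)=c_2\theta(\omega)^{-1/2}\omega^{1/(2\sigma')}$. Then \eqref{radii} holds, because $\sigma'\le\sigma$ and $\frac1{2\sigma'}-\frac{(q-1)_+}2\ge\frac1\beta$. The cylinders in \eqref{decay} now have height $c_2^2\omega_j^{1/\sigma'}$. Hence $|u(x_o,t)-u(z_o)|\le c(t_o-t)^{\sigma'}$ for $t<t_o$. As $z_o$ was arbitrary, the theorem follows. \qed

\subsection{Iteration on time slices}
We reduce Theorem~\ref{T2} to the following statement.
\begin{itemize}
\item[(P)] There is $L\ge2$, depending only on the data and $\beta$, such that $\osc_{B_r}u(\cdot,t_o)\le\omega$ holds whenever $Q(Lr,\omega)\subset Q_1$ and, at all times $t$ of $Q(Lr,\omega)$,
$$
\osc_{B_{\ell r}}u(\cdot,t)\le\ell^\beta\omega\ \text{ for all }\ell\in[2,L],\qquad\osc_{B_{Lr}}\psi(\cdot,t)\le\frac\omega L .
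$$
\end{itemize}

Assume (P). Choose $r_o>0$ with $3^qL^2r_o\le\frac18$ and $(2Lr_o)^\beta\le2/L$, and set $\omega(r)=2(r/r_o)^\beta$. For $|x_o|<\frac34$ we claim that
\begin{equation}\label{claim}
\osc_{B_r}u(\cdot,t_o)\le\omega(r)\quad\text{if }0<r\le Lr_o\text{ and }-\tfrac12-r\le t_o\le0 .
\end{equation}
This is trivial for $r\ge r_o$. Let $r<r_o$, and suppose that \eqref{claim} holds for all radii in $[2r,Lr_o]$. Since $\theta(\omega(r))\le3^qr_o/r$, the cylinder $Q(Lr,\omega(r))$ has height at most $r$. Its times thus lie in $[-\frac12-2r,0]$. So the assumptions of (P) hold with $\omega=\omega(r)$, and \eqref{claim} follows for $r$. Induction over dyadic ranges of $r$ proves \eqref{claim}, and with it \eqref{space}.

To prove \eqref{time}, let $(x_o,s),(x_o,t)\in Q_{1/2}$ with $s<t$, and let $r\le r_o$. The levels
$$
k_-=\inf_{B_r}u(\cdot,s),\qquad k_+=\max\Big\{\sup_{B_r}u(\cdot,s),\sup_{B_r\times[s,t]}\psi\Big\}
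$$
lie in $[-1,1]$. Hence \eqref{short} holds for them, with $N=1$ and $\omega=\omega(r)$, if $t-s=c_3r^{2+\beta(q-1)_+}$ and $c_3$ is small. We define $r$ by this relation; if it gives $r>r_o$, then \eqref{time} is trivial. Lemma~\ref{prop} shows that $k_--\omega(r)\le u(x_o,t)\le k_++\omega(r)$. Moreover, since $\psi(x_o,s)\le u(x_o,s)$,
$$
k_-\ge u(x_o,s)-\omega(r),\qquad k_+\le u(x_o,s)+\omega(r)+\max_{s\le\tau\le t}\big(\psi(x_o,\tau)-\psi(x_o,s)\big).
$$
As $\omega(r)=c(t-s)^{\beta_q}$, this is \eqref{time}.

It remains to prove (P). In each case below $L$ is chosen last. By \eqref{incl}, the cylinders that occur are contained in $Q(Lr,\omega)$ once $L$ is large. Likewise, the condition on $\psi$ in \eqref{slices} holds once $L$ is large.

\subsection{Small exponents}
Take $\rho_3$ from Lemma~\ref{slice}, put $\ell=1/\rho_3>2$, and define $\beta_o$ by $\ell^{\beta_o}=2$. For $\beta\le\beta_o$, Lemma~\ref{slice} applies in $Q(\ell r,2\omega)$ with $N=3$. It gives $\osc_{B_r}u(\cdot,t_o)\le\frac34\omega$. This proves (P) in case (i).

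\subsection{Non-negative solutions to the model problem}
In case (ii), $u$ also solves the obstacle problem for $\psi_+$, whose oscillation is no larger than that of $\psi$. So we may assume $\psi\ge0$ in the proof of (P). Fix $\alpha\in(\beta,\alpha_+)$.

\emph{Away from zero.} Let $\rho=2^{-N}$ and $\ell_1=N2^N/c_o$. Since $\beta<\alpha$, we can fix $N$ so large that Lemma~\ref{twophase} applies to $\rho$ and that $3\rho^\alpha\ell_1^\beta\le1$. Put $K=\kappa_o\ell_1^\beta$, and suppose that $u(z_o)\ge K\omega$. Then Lemma~\ref{freeze} applies in $Q(\ell_1r,\ell_1^\beta\omega)$ with $\gamma_N=c_o/N$, and $\rho\gamma_N\ell_1=1$. We repeat the proof of Lemma~\ref{slice} with Lemma~\ref{twophase} in place of Lemma~\ref{alt}, and obtain
$$
\osc_{B_r}u(\cdot,t_o)\le3\rho^\alpha\ell_1^\beta\omega\le\omega .
$$

\emph{Near zero.} Now suppose that $u(z_o)<K\omega$. Take $\eps,\delta_o$ from Lemma~\ref{step} and set $K'=4K/\eps$. Let $\ell\ge2$ with $\ell^\beta\ge K'$ be a number to be chosen. We first show that
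\begin{equation}\label{low}
0\le\psi\le4K\omega\quad\text{in }Q(\ell r,\ell^\beta\omega)
\end{equation}
if $L$ is large in terms of $\ell$. If this fails at some time $s$, then $u(\cdot,s)\ge\psi(\cdot,s)\ge3K\omega$ on all of $B_{Lr}$. We have $t_o-s\le c(\ell)\omega^{q-1}r^2$ and $u\ge0$. Thus, for large $L$, \eqref{half} applies on $B_{Lr}$ with the lower sign and $k=d=3K\omega$. It gives $u(z_o)\ge\frac32K\omega$, a contradiction.

Put $\omega_0=2\ell^\beta\omega$ and $R_0=2^{-q/2}\gamma_1\ell r$. By \eqref{upper} with $N=1$, by \eqref{incl}, and since $u\ge0$, we have $|u-u(z_o)|\le\omega_0$ in $Q(R_0,\omega_0)\subset Q(\ell r,\ell^\beta\omega)$. In view of \eqref{low}, we can iterate Lemma~\ref{step} as long as $\omega_j\ge K'\omega$. At the first index for which this fails,
$$
|u-u(z_o)|\le\omega_j\ \text{ in }Q(R_j,\omega_j),\qquad\delta_o^\alpha K'\omega\le\omega_j<K'\omega,
$$
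where
$$
R_j=R_0(\omega_j/\omega_0)^{1/\alpha}\ge c^{-1}\ell^{1-\beta/\alpha}r
$$
and $c$ is independent of $\ell$. Fix $N'$ with $6\cdot2^{-N'}K'\le1$. Then fix $\ell$ so large that the last bound ensures $\rho_{N'}2^{-q/2}R_j\ge r$. Lemma~\ref{slice}, applied in $Q(2^{-q/2}R_j,2\omega_j)$, gives $\osc_{B_r}u(\cdot,t_o)\le6\cdot2^{-N'}\omega_j\le\omega$. This proves (P) and completes the proof of Theorem~\ref{T2}. \qed

\section{Examples}\label{s.ex}
\subsection{Proof of Theorem~\ref{T3}(a)}
After a linear change of time we may assume $\lambda<1<\Lambda$. Since $n-2+\beta>0$, there is a smooth non-decreasing function $g>0$ on $(0,\infty)$ that is constant on $[1,\frac32]$ and satisfies $g(2r)=2^{n-2+\beta}g(r)$. Let
$$
V(x)=V_o-\int_0^{|x|}s^{1-n}g(s)\,\mathrm ds,
$$
with $V_o=0$ if $q\ge1$ and $V_o=1$ if $q<1$. Then $V_o-V\approx|x|^\beta$, $|\nabla V|\approx|x|^{\beta-1}$, and $-\Delta V=|x|^{1-n}g'(|x|)\ge0$ in distributions. With $r_j=2^{-j}$, the function $V$ is harmonic in the annuli $A_j=\{r_j<|x|<\frac32r_j\}$. Let $\Omega$ be a ball about the origin on which $V_o-V\le\frac12$, and consider only those $j\ge0$ with $A_j\subset\Omega$. On $A_j$ we have $|V|\approx m_j$, where $m_j=r_j^\beta$ if $q\ge1$ and $m_j=1$ if $q<1$. Put $T_j=m_j^{q-1}r_j^2$, so that $T_j^{\beta_q}=r_j^\beta$.

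Choose $\Phi\in C_0^\infty(A_0;\R^n)$ with $\Div\Phi\not\equiv0$, and $0\le\zeta\in C_0^\infty(A_0)$ with $\zeta=1$ on $\spt\Phi$. Define $u$, $H$ and $\psi$ by
\begin{gather*}
b(u)=b(V)+\eps\sum_jm_j^{q-1}r_j^\beta(\Div\Phi)\Big(\frac x{r_j}\Big)\sin\frac t{T_j},\\
H=\eps\sum_jr_j^{\beta-1}\Phi\Big(\frac x{r_j}\Big)\cos\frac t{T_j},\qquad\psi=V-\sum_jr_j^\beta\zeta\Big(\frac x{r_j}\Big).
\end{gather*}
Then $\partial_tb(u)=\Div H$. Also $\psi\in C^\beta$, since $|\nabla\psi|\le c|x|^{\beta-1}$. For small $\eps$ we have
$$
|u-V|\le c\eps r_j^\beta,\qquad|\nabla u-\nabla V|+|H|\le c\eps r_j^{\beta-1}\qquad\text{on }A_j,
$$
while $u=\psi=V$ outside the annuli. Hence, for small $\eps$, $u\in K_\psi$, and $F:=\nabla V+H$ satisfies $|F-\nabla u|\le c\eps|\nabla u|$ and therefore \eqref{flux}. So $F=a\nabla u$ for a linear vector field satisfying \eqref{structure}. By Lemma~\ref{chain}, the left-hand side of \eqref{VI} equals
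$$
\iint\nabla V\cdot\nabla\big(\varphi(v-u)\big)\dz=\iint(-\Delta V)\varphi(v-\psi)\dz\ge0 .
$$
The integration by parts is justified by Sobolev's inequality, because $|\Delta V|\le c|x|^{\beta-2}\in L^p$ for some $p>n/2$. Thus $u$ is a solution.

Finally, $|u(x,t)-u(0,t)|\ge|x|^\beta/c$. If $\Div\Phi(x_*)\ne0$, then $u(r_jx_*,\cdot)$ oscillates by at least $\eps T_j^{\beta_q}/c$ on every interval of length $2\pi T_j$. \qed

\subsection{Proof of Theorem~\ref{T3}(b)}
We construct a coefficient that averages solutions over half-balls. Two rounds of averaging make every solution almost constant, but this cancellation is lost if the solution is truncated in between. The constants $c$ in Steps 1--3 depend only on $n$.

\emph{Step 1: the coefficient.} Let $D_1,D_2,D_3$ be the parts of $B_1(0)$ where $x_2>0$, $x_2<0$ and $x_1<0$, respectively. Choose smooth $\zeta_i\ge0$ with $\{\zeta_i>0\}=D_i$. Let $\delta$ be small and $K$ large. Divide $(-1,-2\delta^2]$ into three equal intervals and put $a=K^{-1}+K\zeta_i$ on the $i$-th one. On $(-2\delta^2,-\delta^2]$ put $a=1$. Extend $a$ to $-1<t<0$ by $a(\delta Sx,\delta^2t)=a(x,t)$, where $S$ exchanges $x_1$ and $x_2$.

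For a function $v$ on $B_2\times[-1,0)$ let $v_k(x,t)=v(\delta^kS^kx,\delta^{2k}t)$. Let $O_k$ be the oscillation of $v_k$ on $B_2\times[-1,0)$, and let $m_k+d_k$ and $m_k-d_k$ be the means of $v_k(\cdot,-1)$ over $D_1$ and $D_2$. The solution to the heat equation at time $1$ with initial datum $\chi_{\{x_1>0\}}\operatorname{sign}x_2$ is
$$
p(x)=\tfrac12\big(1+\operatorname{erf}\tfrac{x_1}2\big)\operatorname{erf}\tfrac{x_2}2 .
$$
We claim that, for small $\delta$ and $K\ge K(\delta)$, all bounded obstacle-free solutions satisfy
\begin{equation}\label{round}
\big|v(x,-\delta^2)-m_0-d_0\,p(x/\delta)\big|\le\delta^2\osc_{B_2\times[-1,-\delta^2]}v\quad\text{for }|x|\le\tfrac12 .
\end{equation}
To see this, take solutions $0\le v\le1$ along a sequence $K\to\infty$, and pass to weak$^*$ limits at the endpoints of the three intervals. On the $i$-th interval, $\frac{\mathrm d}{\mathrm dt}\int v\varphi\dx=K^{-1}\int v\Delta\varphi\dx$ for all $\varphi\in C_0^\infty(B_2)$ that are constant on $D_i$. There $a$ is independent of time, and $a\le1$ outside $B_1$. So testing with cut-off multiples of $v$ and $\partial_tv$ bounds $\int_{B_1}a|\nabla v|^2\dx$ at the end of the interval, uniformly in $K$. Consequently, in the limit, the $i$-th interval replaces $v$ on $D_i$ by its mean and leaves it unchanged elsewhere. The limit at time $-2\delta^2$ is thus $m_0+d_0\chi_{\{x_1>0\}}\operatorname{sign}x_2$ on $B_1$. Finally, on $B_{1/2}\times\{-\delta^2\}$ the function $v$ differs from the caloric extension of $\chi_{B_1}v(\cdot,-2\delta^2)$ by at most $c\exp(-1/(c\delta^2))$, and these extensions converge uniformly there. This proves \eqref{round}.

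\emph{Step 2: obstacle-free solutions.} The function $p\circ S$ is odd in $x_1$. Hence \eqref{round}, applied to $v_k$, gives $|d_{k+1}|\le\delta^2O_k$. Let $\phi\ge0$ be smooth with $\phi=0$ in $B_{1/4}$ and $\phi=1$ outside $B_{1/2}$. For $t>-\delta^2$ and $|x|>\delta$, the coefficient depends only on $t$ and is at most $1$. So $W=\phi(x)+c(t+2\delta^2)$ is a supersolution for $t>-\delta^2$. Comparing $v_k$ with $m_k\pm(|d_k|+O_kW)$ in $B_{1/2}\times(-\delta^2,0)$, we get
\begin{equation}\label{O}
O_{k+1}\le2|d_k|+c\delta^2O_k .
\end{equation}
Therefore $O_{k+2}\le c\delta^2O_k\le\delta^{2\alpha}O_k$ for small $\delta$. For solutions $|v|\le1$ in $Q_1$ this applies from $k=1$ on. With $R=|x|+|t|^{1/2}$ we have $|\nabla a|\le C/R$, where $C$ may depend on $\delta$ and $K$. Interior gradient estimates then give $|\nabla v|\le CR^{\alpha-1}$ in $Q_{1/2}$, and \eqref{free} follows.

\emph{Step 3: the obstacle problem.} We solve the linear obstacle problem in $B_3\times(-1,0)$ with zero Neumann data, $u(\cdot,-1)=x_2$ and $\psi(-1)=-3$; see \cite{Fr} for the classical theory. The symbols $m_k,d_k,O_k$ now refer to $u$. The obstacle $\psi(t)$ is defined successively on the intervals $[t_k,t_{k+1}]$, where $t_k=-\delta^{2k}$. It is constant there, except on a short final subinterval on which it increases linearly to $m_k\ge\psi(t_k)$. Then $|u|\le3$, and $\psi$ is non-decreasing and extends continuously to $[-1,0]$.

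Let $v$ be the obstacle-free Neumann solution with $v(\cdot,t_k)=u(\cdot,t_k)$. By the minimum principle, $u=v$ up to the time $t'$ at which the obstacle starts to rise. Afterwards $u$ lies between $\max\{v,\psi\}$ and the obstacle-free solution starting from $\max\{v(\cdot,t'),m_k\}$. As long as $d_k\ne0$, we may thus choose $t'$ so close to $t_{k+1}$ that \eqref{round} implies
$$
\big|u_k(x,-\delta^2)-m_k-\big(d_k\,p(x/\delta)\big)_+\big|\le3\delta^2O_k\quad\text{for }|x|\le\tfrac12 .
$$
The means of $(\pm p\circ S)_+$ over $D_1$ and $D_2$ differ by a constant $2c_*>0$ that depends only on $n$. Hence
$$
|d_{k+1}|\ge c_*|d_k|-3\delta^2O_k .
$$
Estimate \eqref{O} also remains true. Indeed, $u\ge m_k$ after time $t_{k+1}$. The upper barrier is non-decreasing in $t$ and minimal on $B_{1/4}$, and each later level $m_j$ is a mean of values of $u_k$ in $B_{1/4}$. By induction on $j$, the barrier therefore stays above the obstacle and above $u_k$.

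Let $L=\max\{6/c_*,6/|d_0|\}$, so that $O_0\le L|d_0|$. If $O_k\le L|d_k|$ and $\delta$ is small, then $|d_{k+1}|\ge\frac{c_*}2|d_k|$ and $O_{k+1}\le3|d_k|\le L|d_{k+1}|$. By induction, $d_k\neq0$ for all $k$, and
$$
\osc_{B_{\delta^k}}u(\cdot,t_k)\ge2|d_k|\ge2\Big(\frac{c_*}2\Big)^k|d_0| .
$$
If also $\delta^\beta<c_*/2$, this rules out \eqref{space}. \qed

\appendix
\section{Rescaling and the thresholds}\label{app}
Let $M>0$ bound $|u|$ near $(x_o,t_o)$. The function $M^{-1}u(x_o+Rx,t_o+M^{q-1}R^2t)$ solves an obstacle problem with the same data. The H\"older constants of its obstacle carry the factors $R^\beta$ in space and $R^{2\sigma}$ in time, so they are at most $1$ for small $R$. Every point of $\Omega_T$ is interior to the image of $Q_{1/2}$ under such a map. This justifies the normalization in Section~\ref{s.final}.

By Lemma~\ref{chain}, a bounded obstacle-free solution solves the obstacle problem for any constant obstacle below it. Hence the a priori estimate of Section~\ref{s.final} cannot hold with a spatial exponent above $\alpha(q)$, nor above $\alpha_+$ in case (ii). So the thresholds are exact for the model equation, and whenever $\alpha(q)\le\alpha(1)$. In the remaining case, the estimate fails above $\alpha_*=\alpha(1)$ after an arbitrarily small enlargement of $[\lambda,\Lambda]$. Indeed, if $|v|\le1$ solves $\partial_tv=\Div(a\nabla v)$, then $u=(1+\eps v)^{1/q}$ solves $\partial_tb(u)=\Div(b'(u)a\nabla u)$. Here $b'(u)=q+O(\eps)$, and the factor $q$ is removed by a change of time.

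Finally, let $1<q<\frac n{(n-2)_+}$. By \cite{DKV}, see also \cite[Theorem 1.1]{BDGLS}, solutions $0\le v\le1$ to the model equation in $B_{3/4}\times(-1,1)$ satisfy $|\nabla v|\le c(n,q)$ in $Q_{1/2}$. A solution in $Q_1$ can be continued beyond any time $t<0$ by solving a Cauchy--Dirichlet problem in $B_{3/4}$ with zero lateral data. Hence $\alpha_+=1$ in this range, as it is for $q=1$.

\end{document}
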